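\documentclass{article}
\usepackage[a4paper,total={14cm,21.6cm}]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wOm}{\widetilde{\Omega}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\HT}{\operatorname{HT}}
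\newcommand{\HTlog}{\operatorname{HTlog}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\isomarrow}{\xrightarrow{\ \sim\ }}

\begin{document}
\title{A short proof of the Hodge--Tate logarithm sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Heuer's theorem comparing analytic and $v$-topological line bundles on a smooth rigid space over a perfectoid field. On the pro-\'etale site, every unit of the completed structure sheaf $\hO$ has a logarithm modulo the uncompleted structure sheaf $\O$, and this identifies $\hO^\times/\O^\times$ with $\hO/\O$. The Hodge--Tate logarithm sequence is the resulting cohomology sequence. Its right-exactness properties for curves, affinoids and proper spaces all follow from one explicit construction of line bundles.
\end{abstract}

\section{Introduction}
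Fix a prime $p$, a perfectoid field $K$ over $\Q_p$ and a smooth rigid space $X$ over $K$. Every analytic line bundle on $X$ gives a line bundle for the $v$-topology, but in general there are many other $v$-line bundles. Heuer discovered that the difference is measured by differential forms.

\begin{Theorem}[{Heuer, \cite[Theorem~1.3]{Heu22}}]\label{t:main}
For $K$ and $X$ as above, the following hold.
\begin{enumerate}
\item There is an exact sequence, induced by the $p$-adic logarithm and functorial in $X$,
\[0\to\Pic_{\an}(X)\to\Pic_v(X)\xrightarrow{\HTlog}H^0(X,\Omega^1_X)\{-1\}.\]
\item Suppose that $K$ is algebraically closed. Then $\HTlog$ is surjective
\begin{enumerate}[(a)]
\item when $X$ is proper, and
\item when $X$ is paracompact and of pure dimension $1$.
\end{enumerate}
\item For affinoid $X$, the map $\HTlog$ is surjective once $p$ is inverted.
\end{enumerate}
\end{Theorem}

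This is a multiplicative counterpart of Scholze's description of the pro-\'etale cohomology of $\hO$. The difficulty in passing from one to the other is that the logarithm converges only near $1$, and the exponential only near $0$. The proof in \cite{Heu22} gets around this by comparing the higher direct images of several intermediate sheaves.

\begin{Question}\label{q}
Is $\HTlog$ induced by a single homomorphism of sheaves, defined on all units?
\end{Question}

In this article we show that it is, and we use this to prove all of Theorem~\ref{t:main}.

\subsection{A logarithm for all units}
The site $X_{\proet}$ has an uncompleted structure sheaf $\O$, which is dense in $\hO$. Hence a unit of $\hO$ can locally be written as $g\exp(a)$ with $g\in\O^\times$ and $a$ small, and $a$ is well-defined modulo $\O$. This gives an exact sequence
\begin{equation}\label{eq:key}
1\to\O^\times\to\hO^\times\xrightarrow{\Log}\hO/\O\to0 .
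\end{equation}
Applying $H^1$ to its three terms gives the three terms of Theorem~\ref{t:main}.1.

Since $\Log$ is explicit, $\HTlog$ is easy to evaluate. A $\Z_p$-torsor $\gamma$ and a principal unit $u$ define a $v$-line bundle $u^\gamma$ by pushout along $z\mapsto u^z$, and
\[\HTlog(u^\gamma)=\log(u)\cdot\HT(\gamma),\]
where $\HT$ is the additive Hodge--Tate map. For example, if $K$ is algebraically closed and $\gamma$ is the Kummer torsor of a unit $f$, we obtain the differential $\log(u)\,df/f$. For proper $X$, constant $u$ already produce all differentials. For affinoid $X$ we use Kummer torsors, and for curves we use norms of the same bundles, which we find by Tsen's theorem.

\subsection{Relation to earlier proofs}
In \cite[\S2]{Heu22}, part 1 is deduced from a study of the quotient of $\hO^\times$ by the principal units, an exponential sequence with values in $\hO^\times[\frac1p]$, and a comparison theorem for $\mu_{p^\infty}$. The same definition of $\HTlog$ is used in \cite{EGN24} and \cite{GJ26}. The closest argument to ours is the streamlined version in \cite[\S2.3]{Heu25}. There one identifies small \emph{open} subgroups of $\hO$ and $\hO^\times$ by the exponential, and shows that both quotients come from the \'etale site. We take from Heuer the idea of combining density with the exponential. What we change is that we divide by the \emph{dense} subgroups $\O$ and $\O^\times$. The two quotients are then isomorphic as sheaves, and nothing remains to be compared in cohomology.

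Parts 2 and 3 are proved in \cite[\S4]{Heu22} by three different methods: the vanishing of the Brauer group of a rigid curve, a comparison of Leray boundary maps, and the cohomology of the diamantine universal cover. Later treatments of the proper case, which prove more general statements, work with Picard functors and their analogues \cite{Heu21,Heu25,Ger24}. We need none of these tools. Our proof of the proper case is a reduction of Heuer's original argument with characters of $\pi_1(X)$ to the formula above. We also avoid the Cartan--Leray spectral sequences by which \cite{Heu22} treats a field $K$ that is not algebraically closed, and use a linear retraction instead.

The substantial results that we quote are all inputs to \cite{Heu22} as well. They are the basic properties of $X_{\proet}$ and descent of vector bundles (\S\ref{s:sheaves}), Scholze's computation of $R^1\nu_\ast\hO$ over algebraically closed fields (\S\ref{s:HT}), and the bound on the cohomological dimension of a paracompact space (\S\ref{s:curves}). For part 2(a) we also need the Primitive Comparison Theorem and the degeneration of the additive Hodge--Tate spectral sequence (\S\ref{s:proper}).

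\subsection*{Notation}
Rigid spaces are adic spaces locally of finite type over $\Spa(K,\O_K)$, and paracompactness is meant in the sense of \cite[\S2.5]{dJvdP96}. We write $C$ for a completed algebraic closure of $K$.

Let $\theta\colon W(\O_{K^\flat})\to\O_K$ be Fontaine's map. The $\O_K$-module $\O_K\{1\}=\ker\theta/(\ker\theta)^2$ is free of rank one, and $M\{i\}$ means $M\otimes_{\O_K}\O_K\{1\}^{\otimes i}$. We put $\wOm=\Omega^1_X\{-1\}$.

The site $X_{\proet}$ is that of \cite[\S3]{Sch13a}, with projection $\nu\colon X_{\proet}\to X_{\et}$. On it we have the sheaves $\Z_p=\varprojlim\Z/p^n$ and $\Z_p(1)=\varprojlim\mu_{p^n}$. Cohomology is pro-\'etale unless indicated otherwise, and $H^0(X,\wOm)$ is the usual space of twisted global differentials.

\section{Units on the pro-\'etale site}
In this section we construct \eqref{eq:key} and deduce Theorem~\ref{t:main}.1.

\subsection{The two structure sheaves}\label{s:sheaves}
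Following \cite[Definition~4.1]{Sch13a}, we set
\[\O=\nu^{-1}\O_{\et},\qquad\O^+=\nu^{-1}\O^+_{\et},\qquad\hO^+=\varprojlim\O^+/p^n,\qquad\hO=\hO^+[\tfrac1p].\]
Then $\O^\times=\nu^{-1}\O_{\et}^\times$. We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For an abelian sheaf $F$ on $X_{\et}$ we have $R\nu_\ast\nu^{-1}F=F$. On a quasi-compact quasi-separated object $U=\varprojlim U_i$ we have $\nu^{-1}F(U)=\varinjlim F(U_i)$ \cite[Lemma~3.16, Corollary~3.17]{Sch13a}.
\item\label{F2} We have $\O^+/p^n=\hO^+/p^n$, and each $\hO^+(U)$ is $p$-torsionfree and $p$-adically complete. The points of $|U|$ define compatible valuations on $\O(U)$ and $\hO(U)$. The subrings $\O^+(U)$ and $\hO^+(U)$ consist of the elements of absolute value $\leq1$ at all points \cite[Lemma~4.2]{Sch13a}.
\item\label{F3} Affinoid perfectoid objects form a basis of $X_{\proet}$. On such an object, the sections of $\hO$ form the associated perfectoid algebra, and the higher cohomology of $\hO$ vanishes \cite[Corollary~4.7, Lemma~4.10]{Sch13a}.
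\end{enumerate}
Analytic and \'etale vector bundles agree on rigid spaces \cite[Proposition~8.2.3]{FvdP04}, and analytic and $v$-vector bundles agree on perfectoid spaces \cite[Theorem~3.5.8]{KL16}. By \ref{F1} and \ref{F3}, respectively, this gives
\begin{equation}\label{eq:Pic}
\Pic_{\an}(X)=H^1(X,\O^\times),\qquad\Pic_v(X)=H^1(X,\hO^\times).
\end{equation}

\subsection{The logarithm modulo $\O$}
Put $I=p^2\hO^+$. By \ref{F2}, the exponential series defines an isomorphism of sheaves of groups $\exp\colon I\isomarrow1+I$, whose inverse is the logarithm series. The next lemma answers Question~\ref{q}.

\begin{Lemma}\label{l:key}
The map $\O\to\hO$ is injective, and there is a unique homomorphism
\[\Log\colon\hO^\times\to\hO/\O\quad\text{with}\quad\Log(g\exp(a))=a\bmod\O\]
for all local sections $g\in\O^\times$ and $a\in I$. It is surjective with kernel $\O^\times$.
\end{Lemma}
\begin{proof}
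Locally on $X_{\proet}$, a section of $\O$ over $U$ comes from a function $g$ on an affinoid $U_i\in X_{\et}$ for which $|U|\to|U_i|$ is surjective. As $U_i$ is reduced, the valuations of $g$ detect whether $g$ is zero, whether it is a unit, and whether it lies in $p^2\O^+(U_i)$. So \ref{F2} shows that
\[\O\subseteq\hO,\qquad\O\cap\hO^\times=\O^\times,\qquad\O\cap I=p^2\O^+.\]
In particular $\O^\times\cap(1+I)=1+p^2\O^+$.

By \ref{F2} we have $\hO^+=\O^++p^n\hO^+$ for all $n$, and hence $\hO=\O+p^kI$ for all $k$. Let $f$ be a section of $\hO^\times$. Locally we can choose $k$ with $p^kf^{-1}\in\hO^+$, and then $g\in\O$ with $g-f\in p^kI$. Then $g/f\in1+I$, so $g\in\O\cap\hO^\times=\O^\times$. This shows $\hO^\times=\O^\times\cdot(1+I)$.

Finally, the rings $\O^+(U_i)$ are $p$-adically complete, so $\exp$ restricts to an isomorphism $p^2\O^+\isomarrow1+p^2\O^+$. Altogether we obtain
\[\hO^\times/\O^\times=(1+I)/(1+p^2\O^+)\xrightarrow[\sim]{\ \log\ }I/p^2\O^+=\hO/\O.\qedhere\]
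\end{proof}

\subsection{The Hodge--Tate map over a perfectoid field}\label{s:HT}
To compute the cohomology of $\hO/\O$, we need Scholze's additive result. We state it in terms of Kummer classes, since these will also provide our line bundles.

\begin{Definition}
For $Y\in X_{\et}$ and $f\in\O(Y)^\times$, let $\kappa(f)\in H^1(Y,\Z_p(1))$ be the class of the torsor of compatible systems of $p$-power roots of $f$. Let
\[\iota\colon\Z_p(1)\to\hO^+\{1\}\]
be the homomorphism that is given on an affinoid perfectoid with rings $(R,R^+)$ by sending $\epsilon$ to the class of $[\epsilon]-1$ in $\ker\theta_R/(\ker\theta_R)^2=R^+\{1\}$. For algebraically closed $K$, it induces the usual identification $\hO(1)=\hO\{1\}$ \cite[Example~4.24]{BMS18}.
\end{Definition}

\begin{Proposition}\label{p:HT}
We have $\nu_\ast\hO=\O_{\et}$. There is a unique $\O_{\et}$-linear isomorphism
\[R^1\nu_\ast\hO\isomarrow\wOm\]
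whose twist by $\{1\}$ sends $\iota_\ast\kappa(f)$ to $df/f$ for every local unit $f$. It is functorial in $X$.
\end{Proposition}
\begin{proof}
For algebraically closed $K$, this is \cite[Proposition~3.23, Lemma~3.24]{Sch13b}. We deduce the general case from the case of $C$. To lighten notation, we fix a generator of $\O_K\{1\}$ and omit the twists.

The site $X_{\et}$ has a basis of affinoids $Y=\Spa(A)$ that admit a map $(T_1,\dots,T_d)$ to the torus $\Spa K\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ which is a composite of rational embeddings and finite \'etale maps. Let $\wt Y\to Y$ be the cover obtained by adjoining all $p$-power roots of the $T_j$. Its \v{C}ech nerve consists of affinoid perfectoids \cite[Example~4.4, Lemmas~4.5 and~4.6]{Sch13a}. By \ref{F3}, the groups $H^i(Y,\hO)$ are therefore computed by the \v{C}ech complex $(D^\bullet,\partial)$, a complex of Banach $A$-modules. Since $K$ is perfectoid, base change of affinoid perfectoids to $C$ is given by $-\hotimes_KC$ \cite[Proposition~6.18]{Sch12}. Hence $D^\bullet\hotimes_KC$ computes $H^i(Y_C,\hO)$.

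Choose cocycles $z_j\in D^1$ representing $\iota_\ast\kappa(T_j)$, and put $A_C=A\hotimes_KC$. The result over $C$ and the acyclicity of $\O_{\et}$ on $Y_C$ give
\[H^0(D^\bullet\hotimes_KC)=A_C,\qquad H^1(D^\bullet\hotimes_KC)=\Omega^1(Y_C)=\textstyle\bigoplus_jA_C\cdot[z_j].\]
We claim that likewise $H^0(D^\bullet)=A$, and that the $[z_j]$ form an $A$-basis of $H^1(D^\bullet)$. Since $A\subseteq A_C$, the map $A\to H^0(D^\bullet)$ is injective and the $[z_j]$ are linearly independent. Given a cocycle $z\in D^1$, write
\[z\otimes1=\partial b+\textstyle\sum_ja_jz_j\qquad\text{with }b\in D^0\hotimes_KC,\quad a_j\in A\hotimes_KC.\]
Each of $b,a_1,\dots,a_d$ is a convergent series of pure tensors. So we may replace $C$ in this equation by a closed $K$-subspace $V\subseteq C$ of countable type that contains $K$; here we use that $D^1\hotimes_KV\to D^1\hotimes_KC$ is injective \cite[\S17]{Schn02}. As $V$ is of countable type, there is a continuous $K$-linear map $r\colon V\to K$ with $r(1)=1$ \cite[Proposition~10.5]{Schn02}. Applying $\mathrm{id}\otimes r$ to the equation shows that $[z]\in\sum_jA[z_j]$. In the same way, a cocycle $z\in D^0$ satisfies $z\otimes1\in A\hotimes_KV$ for some $V$, and hence lies in $A$. This proves the claim.

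It follows that the pullback map
\[H^1(Y,\hO)\to H^1(Y_C,\hO)=\Omega^1(Y_C)\]
is an isomorphism onto $\bigoplus_jA\,dT_j/T_j=\Omega^1(Y)$. This map does not depend on the chart, commutes with restriction, and sends $\iota_\ast\kappa(f)$ to $df/f$. Its sheafification is the desired isomorphism. Uniqueness and functoriality hold because the Kummer classes generate $R^1\nu_\ast\hO$, and both $\kappa(f)$ and $df/f$ are compatible with pullback.
\end{proof}

We write $\HT\colon H^1(X,\hO)\to H^0(X,\wOm)$ for the resulting edge map. It is $\O(X)$-linear.

\subsection{The left-exact sequence}
\begin{proof}[Proof of Theorem~\ref{t:main}.1]
By \ref{F1} we have $R\nu_\ast\O=\O_{\et}$. Together with Proposition~\ref{p:HT}, this gives $\nu_\ast(\hO/\O)=0$ and $R^1\nu_\ast(\hO/\O)=R^1\nu_\ast\hO=\wOm$. Therefore
\begin{equation}\label{eq:Q}
H^0(X,\hO/\O)=0,\qquad H^1(X,\hO/\O)=H^0(X,\wOm),
\end{equation}
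and the projection $\hO\to\hO/\O$ induces $\HT$ on $H^1$. Define $\HTlog:=H^1(X,\Log)$. By \eqref{eq:Pic} and \eqref{eq:Q}, the cohomology sequence of \eqref{eq:key} contains the exact sequence
\[0\to\Pic_{\an}(X)\to\Pic_v(X)\xrightarrow{\HTlog}H^0(X,\wOm).\]
It is functorial in $X$ by the formula for $\Log$ and by Proposition~\ref{p:HT}.
\end{proof}

\begin{Remark}
This is the map of \cite{Heu22}, which is defined by inverting the map on $R^1\nu_\ast$ induced by $\exp\colon\hO\to\hO^\times[\frac1p]$. Indeed, $\hO/\O$ is a sheaf of $\Q_p$-vector spaces, so $\Log$ extends to $\hO^\times[\frac1p]$, and $\Log\circ\exp$ is the projection $\hO\to\hO/\O$.
\end{Remark}

\section{Line bundles with prescribed differential}
It remains to prove the three surjectivity statements. We first describe the line bundles that we use for all of them.

\subsection{Pushouts of $\Z_p$-torsors}
\begin{Lemma}\label{l:push}
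Let $\Lambda$ be $\Z_p$ or $\Z_p(1)$. Let $\chi\colon\Lambda\to\hO^\times$ and $\ell\colon\Lambda\to\hO$ be homomorphisms such that $p^n\ell(\Lambda)\subseteq I$ and $\chi^{p^n}=\exp(p^n\ell)$ for some $n\geq0$. Then
\[\HTlog(\chi_\ast\gamma)=\HT(\ell_\ast\gamma)\qquad\text{for all }\gamma\in H^1(X,\Lambda).\]
\end{Lemma}
\begin{proof}
We have $p^n\Log\circ\chi=p^n\ell$ as maps to $\hO/\O$. Divide by $p^n$ and apply $H^1(X,-)$.
\end{proof}

\begin{Definition}
For $u,a\in\O(X)$, we write $\log u=a$ if $p^na\in p^2\O^+(X)$ and $u^{p^n}=\exp(p^na)$ for some $n$. In this case $z\mapsto u^z$ defines compatible maps $\Z/p^{n+k}\to(\O^+/p^k)^\times$, and in the limit over $k$ a homomorphism $\Z_p\to\hO^\times$. We denote by
\[u^\gamma\in\Pic_v(X)\]
the image of a class $\gamma\in H^1(X,\Z_p)$ under this homomorphism.
\end{Definition}
We write $\HT(\gamma)$ for the value of $\HT$ on the image of $\gamma$ in $H^1(X,\hO)$. Lemma~\ref{l:push} for $\ell(z)=az$ says that
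\begin{equation}\label{eq:formula}
\HTlog(u^\gamma)=\log(u)\cdot\HT(\gamma).
\end{equation}

\begin{Remark}
For constant $u$, the $u^\gamma$ are among the bundles attached to characters of the fundamental group in \cite[\S4]{Heu22}. For a Kummer class $\gamma$, they are $p$-adic analogues of Deligne's line bundle attached to two invertible holomorphic functions \cite{Del91}.
\end{Remark}

\subsection{The one-dimensional case}\label{s:curves}
Let $K$ be algebraically closed. We fix a generator of $\Z_p(1)$. Via $\iota$ it trivialises $K\{1\}$, and then $\HT(\kappa(f))=df/f$.

To obtain a differential $a\,dT/T$ from \eqref{eq:formula}, we have to solve $\log u=a$, which is possible only on a finite cover. The following lemma lets us return from that cover. It rests on Tsen's theorem, which also underlies the vanishing of the Brauer group used in \cite{Heu22}.

\begin{Lemma}\label{l:norm}
Let $X=\Spa(A)$ be an affinoid with an \'etale map $T\colon X\to\G_m$. Let $m=p^n$, let $w\in A^\times$ and put $B=A[u]/(u^m-w)$. Then after replacing $X$ by an affinoid neighbourhood of any given point $x$, there is $t\in B^\times$ with $N_{B/A}(t)=T$.
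\end{Lemma}
\begin{proof}
Let $H$ be the completed residue field at $x$. As $T$ is \'etale, $H$ is finite over the closure of its subfield $K(T(x))$. By Krasner's lemma, $H$ therefore has a dense subfield $F$ that is finite over $K(T(x))$. This field has transcendence degree at most $1$ over $K$. By Tsen's theorem, the norm map of any finite extension of $F$ is surjective \cite[X, \S7]{Ser79}, and hence so is that of any non-zero finite \'etale $F$-algebra.

The $m$-th powers are open in $H^\times$, so $w(x)$ agrees up to an $m$-th power with some $w_0\in F^\times$. Thus $B\otimes_AH$ is the base change to $H$ of $F[u]/(u^m-w_0)$. It follows that $T(x)\in F$ is a norm from $B\otimes_AH$.

The norm is a polynomial in the coordinates with respect to $1,u,\dots,u^{m-1}$, and the local ring at $x$ has dense image in $H$. After shrinking $X$, we can therefore find $t'\in B$ such that $e=N_{B/A}(t')/T$ satisfies $|e-1|\leq|p^{n+2}|$ at $x$. This inequality defines a rational neighbourhood of $x$. On it we have $e=s^m$ for the unit $s=\exp(\log(e)/m)$. Then $t=t'/s$ has norm $T$, and in particular is a unit.
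\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}.2(b)]
We first show that any local section $\omega$ of $\wOm$ lies in the image of $\HTlog$ on an open neighbourhood of any given point. We may assume that $X=\Spa(A)$ has an \'etale map $T\colon X\to\G_m$, so that $\omega=a\,dT/T$ with $a\in A$. Choose $m=p^n$ with $ma\in p^2\O^+(X)$, and consider the $\mu_m$-torsor
\[\pi\colon Y=\Spa(B)\to X,\qquad B=A[u]/(u^m-\exp(ma)).\]
On $Y$ we have $\log u=a$. By Lemma~\ref{l:norm}, we may assume that $T=\prod_{\sigma\in\mu_m}\sigma^\ast t$ for some $t\in B^\times$. The $v$-line bundle $\bigotimes_\sigma\sigma^\ast(u^{\kappa(t)})$ on $Y$ has a descent datum given by permuting the factors, so it equals $\pi^\ast L$ for some $L\in\Pic_v(X)$. By functoriality and \eqref{eq:formula},
\[\pi^\ast\HTlog(L)=\sum_{\sigma}\sigma^\ast\Big(a\,\frac{dt}{t}\Big)=a\,\frac{dT}{T}=\pi^\ast\omega .\]
As $\pi^\ast$ is injective on differentials, $\HTlog(L)=\omega$.

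Now let $X$ be any paracompact smooth curve, and let $\lambda\colon X_{\proet}\to X_{\an}$ be the projection. We have $\lambda_\ast\hO^\times=\O_{\an}^\times$ by Proposition~\ref{p:HT}. The sheaf $R^1\lambda_\ast\hO^\times$ is the sheafification of $U\mapsto\Pic_v(U)$. The map $\HTlog\colon R^1\lambda_\ast\hO^\times\to\wOm$ is injective by part 1, and we have just seen that it is surjective. The Leray sequence for $\lambda$ thus gives an exact sequence
\[\Pic_v(X)\xrightarrow{\HTlog}H^0(X,\wOm)\to H^2(X_{\an},\O_{\an}^\times).\]
The last group is zero, since abelian sheaves on a paracompact rigid space have no analytic cohomology in degrees above the dimension \cite[Corollary~2.5.10]{dJvdP96}.
\end{proof}

\subsection{The affinoid case}
Here $K$ is again an arbitrary perfectoid field over $\Q_p$.
\begin{proof}[Proof of Theorem~\ref{t:main}.3]
Let $X=\Spa(A)$ and let $g_1,\dots,g_r$ be power-bounded topological generators of $A$. The elements $f_j=1+pg_j$ are units, and the $df_j/f_j$ generate the $A$-module $\Omega^1(X)$. So any $\omega\in H^0(X,\wOm)$ can be written as $\sum_ja_j\,df_j/f_j$ with $a_j\in A\{-1\}$. For $n$ large, the homomorphisms $\ell_j=p^na_j\iota\colon\Z_p(1)\to\hO$ take values in $I$. Put $\chi_j=\exp(\ell_j)$. By Lemma~\ref{l:push} and Proposition~\ref{p:HT},
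\[\HTlog\Big(\bigotimes_j\chi_{j\ast}\kappa(f_j)\Big)=\sum_jp^na_j\,\frac{df_j}{f_j}=p^n\omega.\qedhere\]
\end{proof}

\subsection{The case of proper spaces}\label{s:proper}
Let $K$ be algebraically closed and let $X$ be smooth and proper. We use two results of additive $p$-adic Hodge theory. First, the map
\[H^1(X,\Z_p)\otimes_{\Z_p}K\to H^1(X,\hO)\]
is an isomorphism by the Primitive Comparison Theorem \cite[Theorem~5.1]{Sch13a}; for this form, see the proof of \cite[Theorem~3.20]{Sch13b}. Second, the Leray spectral sequence of $\hO$ for $\nu$ degenerates at $E_2$ \cite[Theorem~13.3(ii)]{BMS18}, so its edge map $\HT$ is surjective.

\begin{proof}[Proof of Theorem~\ref{t:main}.2(a)]
By these two results, any $\omega\in H^0(X,\wOm)$ is a finite sum $\sum_ja_j\HT(\gamma_j)$ with $a_j\in K$ and $\gamma_j\in H^1(X,\Z_p)$. For $n$ large, let $u_j\in K$ be a $p^n$-th root of $\exp(p^na_j)$. Then $\log u_j=a_j$, and \eqref{eq:formula} gives
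\[\HTlog\Big(\bigotimes_ju_j^{\gamma_j}\Big)=\omega.\qedhere\]
\end{proof}

\begin{thebibliography}{dJvdP96}

\bibitem[BMS18]{BMS18}
B.~Bhatt, M.~Morrow, P.~Scholze.
Integral $p$-adic Hodge theory.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 128:219--397, 2018.

\bibitem[Del91]{Del91}
P.~Deligne.
Le symbole mod\'er\'e.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 73:147--181, 1991.

\bibitem[dJvdP96]{dJvdP96}
A.~J. de~Jong, M.~van~der Put.
\'Etale cohomology of rigid analytic spaces.
\emph{Doc. Math.}, 1:1--56, 1996.

\bibitem[EGN24]{EGN24}
V.~Ertl, S.~Gilles, W.~Nizio{\l}.
On the $v$-Picard group of Stein spaces.
arXiv:2312.14649.

\bibitem[FvdP04]{FvdP04}
J.~Fresnel, M.~van~der Put.
\emph{Rigid analytic geometry and its applications}.
Progress in Mathematics 218, Birkh\"auser, 2004.

\bibitem[Ger24]{Ger24}
L.~Gerth.
A Hodge--Tate decomposition with rigid analytic coefficients.
arXiv:2411.07366.

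\bibitem[GJ26]{GJ26}
S.~Gilles, D.~Junger.
$\G_m$-cohomology of $p$-adic Stein spaces.
arXiv:2605.04696.

\bibitem[Heu21]{Heu21}
B.~Heuer.
Diamantine Picard functors of rigid spaces.
arXiv:2103.16557.

\bibitem[Heu22]{Heu22}
B.~Heuer.
Line bundles on rigid spaces in the $v$-topology.
\emph{Forum Math. Sigma}, 10, 2022. arXiv:2012.07918.

\bibitem[Heu25]{Heu25}
B.~Heuer.
A $p$-adic Simpson correspondence for smooth proper rigid varieties.
\emph{Invent. Math.}, 2025. arXiv:2307.01303.

\bibitem[KL16]{KL16}
K.~S. Kedlaya, R.~Liu.
Relative $p$-adic Hodge theory, II: Imperfect period rings.
arXiv:1602.06899.

\bibitem[Schn02]{Schn02}
P.~Schneider.
\emph{Nonarchimedean functional analysis}.
Springer Monographs in Mathematics, Springer, 2002.

\bibitem[Sch12]{Sch12}
P.~Scholze.
Perfectoid spaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:245--313, 2012.

\bibitem[Sch13a]{Sch13a}
P.~Scholze.
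$p$-adic Hodge theory for rigid-analytic varieties.
\emph{Forum Math. Pi}, 1:e1, 2013. Corrigendum: 4:e6, 2016.

\bibitem[Sch13b]{Sch13b}
P.~Scholze.
Perfectoid spaces: a survey.
In \emph{Current developments in mathematics 2012}, pages 193--227. Int. Press, 2013.

\bibitem[Ser79]{Ser79}
J.-P. Serre.
\emph{Local fields}.
Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}
\end{document}
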